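# The Optimal Error Exponent of Quantum Counting Based Multiuser Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum multiuser detector counts the entries of a database of size $N$ that match the received signal. We determine the number of queries needed to decide, with error probability $\varepsilon$, whether exactly $M$ entries match. The answer is a quantile of an explicit distribution. It is tight up to a factor $1+o(1)$ as $N\to\infty$ and $\varepsilon\to0$, at arbitrary rates and uniformly in $M$. In particular, with $T=o(N)$ queries and $\lambda=T^2/N\ge M$ large, the optimal error is $\exp(-\lambda+M+M\ln(\lambda/M)+o(\lambda))$. We also find the exponent when $M$ and $T$ are proportional to $N$. The same law governs the recovery of an unknown count when the detector may occasionally declare an erasure. Earlier small-error results determine these query complexities only up to constant factors.

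**Keywords:** multiuser detection, quantum counting, error exponent, query complexity, Hahn polynomials.

## 1. Introduction

The users of a code division multiple access system interfere with each other, and their optimal joint detection is computationally hard [1]. Imre and Balázs [2] proposed to list the possible received signals in a database and to test by quantum counting [3, 4] whether the observed signal occurs in it. They bounded the error of this test in terms of the length of the phase estimation register. With $T$ queries to a database of size $N$, such bounds decay like an inverse power of $T/\sqrt N$.

Much smaller errors are possible. Buhrman, Cleve, de Wolf and Zalka [5] showed that the existence test with error $\varepsilon\ge2^{-N}$ takes $\Theta(\sqrt{N\ln(1/\varepsilon)})$ queries. By de Wolf's extension [6], testing whether there are exactly $M\le N/2$ matches takes $\Theta(\sqrt{NM}+\sqrt{N\ln(1/\varepsilon)})$ queries. These results leave the constant in the exponent of the error undetermined. Sharp constants are known at the two extremes. Ambainis, Iraids and Smotrovs [7] proved that an error-free test takes exactly $N-M$ queries. Deng et al. [8] recently showed that counting with small constant error takes $N/2+\Theta(N^{1/3})$ queries in the worst case.

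We determine the trade-off between queries and error for every $M$. For $0\le M\le N/2$, consider the probability distribution

$$
H_M(\ell)=\frac{(2\ell+1)\,(N-M)!\,(N-2M)!\,(\ell+M)!}{(N-M+\ell+1)!\,(N-M-\ell)!\,(\ell-M)!\,M!},\qquad M\le \ell\le N-M. \tag{1.1}
$$

Let $\tau_M(T)=\sum_{\ell>T}H_M(\ell)$, and let $T_M(\varepsilon)$ be the least integer $T$ with $\tau_M(T)\le\varepsilon$. Our main result, Theorem 4.9, is that the optimal test uses

$$
(1+o(1))\,T_M(\varepsilon)
$$

queries. It comes with a matching statement for counting with erasures. The test of [2] is the case $M=0$.

The main new tool is a quantum walk whose amplitudes are exact multiples of Hahn functions. It runs in superposition with a moderately reliable detector and cancels most of that detector's error amplitude. The cost is therefore the maximum of the two costs, rather than their sum.

Section 2 fixes the model and recalls Hahn polynomials. Section 3 describes the detector's circuits and the new walk. Section 4 proves the upper and lower bounds, and Section 5 concludes.

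## 2. Theoretical Background

### 2.1. Multiuser detection

As in [2], a database entry is a hypothesis about the transmitted bits and the quantized delays and noise. Put $x_i=1$ if hypothesis $i$ reproduces the received signal, and $x_i=0$ otherwise. Let $k=\sum_{i=1}^Nx_i$ be the number of matches.

The detector of [2] fixes one user's bit and tests whether $k=0$. In a database covering all users, $k=1$ certifies an unambiguous decision. The full list of matches decides every bit that can be decided and identifies the ambiguous ones. Throughout, "error" means an error of the quantum algorithm on the given string $x$.

### 2.2. Quantum computation

A query is the unitary $|i,a\rangle\mapsto(-1)^{ax_i}|i,a\rangle$. We count queries in the worst case, and other operations are free. We study two tasks.

- An **$M$-test** decides whether $k=M$, with error at most $\varepsilon$ on every input. By complementing $x$ we may assume $M\le N/2$.
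- A **$t$-counter**, where $t\le N/2$, outputs a number or an erasure. On every input it outputs a wrong number with probability at most $\varepsilon$. If $k\le t$, it outputs $k$ with probability at least $1-\eta$.

We assume $N\ge2$ and write

$$
\lambda=T^2/N,\qquad \sigma_j=\sqrt{(j+\tfrac12)(N-j+\tfrac12)},\qquad \sigma=\sigma_M .
$$

The number $\delta\in(0,\frac12]$ is a slack parameter. Constants never depend on $N,M,t,T$ or $\varepsilon$.

### 2.3. Hahn polynomials

For $0\le j\le N/2$ let $w_j(k)=\binom kj\binom{N-k}j$. Let $V_{j,T}$ be the space of functions $\sqrt{w_j(k)}\,P(k)$ with $\deg P\le T-j$. We use the norm $\|f\|^2=\sum_{k=0}^N|f(k)|^2$, and write $\|f\|_{\setminus M}$ when the term $k=M$ is omitted.

Orthonormalization gives functions $\phi_{\ell,j}\in V_{j,\ell}$ for $j\le\ell\le N-j$, with $\phi_{\ell,j}(j)>0$. For other $\ell$ we set $\phi_{\ell,j}=0$. The function $\phi_{\ell,j}$ is proportional to $\sqrt{w_j(k)}\,Q_{\ell-j}(k-j)$, where

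$$
Q_d(n)={}_3F_2(-d,\,d+2j+1,\,-n;\;j+1,\,2j-N;\;1) \tag{2.1}
$$

is a Hahn polynomial. For $j<N/2$ and $j\le k\le N-j$, define $\theta_j\in[0,\pi]$ by

$$
c_j=\cos\theta_j=\frac{N-2k}{N-2j},\qquad s_j=\sin\theta_j=\frac{2\sqrt{(k-j)(N-k-j)}}{N-2j},
$$

and put

$$
p_{\ell,j}=\frac{(\ell+j+1)(N-j-\ell)}{(2\ell+1)(N-2j)},\qquad q_{\ell,j}=\frac{(\ell-j)(N-j+\ell+1)}{(2\ell+1)(N-2j)} .
$$

With $y=\ell+\frac12$, these satisfy

$$
p_{\ell,j}+q_{\ell,j}=1,\qquad q_{\ell,j}-p_{\ell,j}=\frac{y-\sigma_j^2/y}{N-2j}. \tag{2.2}
$$

We need the recurrence and the difference equation of the Hahn polynomials [9, §9.5], in orthonormal form. Suppressing the index $j$, the recurrence is

$$
c_j\phi_\ell=\sqrt{p_\ell q_{\ell+1}}\,\phi_{\ell+1}+\sqrt{p_{\ell-1}q_\ell}\,\phi_{\ell-1},\qquad \sqrt{p_\ell}\,\phi_\ell(j)=\sqrt{q_{\ell+1}}\,\phi_{\ell+1}(j). \tag{2.3}
$$

The difference equation says that $\phi_{\ell,j}$ is an eigenvector, with eigenvalue $\ell(\ell+1)$, of the symmetric tridiagonal matrix $\mathcal J$ indexed by $j\le k\le N-j$, where

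$$
\begin{aligned}
\mathcal J_{k,k}&=k(N-k)+(k-j)(N-k-j)+N-j,\\
\mathcal J_{k,k+1}&=-\sqrt{(k+1)(N-k)(k+1-j)(N-k-j)} .
\end{aligned} \tag{2.4}
$$

Since $\sum_kw_M(k)=\binom{N+1}{2M+1}$, the second identity in (2.3) gives $H_M(\ell)=\phi_{\ell,M}(M)^2$. In particular, (1.1) sums to one.

## 3. Quantum Multiuser Detector Employing a Hahn Walk

### 3.1. Applied registers and operations

We use the matching register of Deng et al. [8, §2.1], which builds on the pair sampling step of [7]. For $j\le\min(k,N-k)$, let $|j\rangle$ be the normalization of

$$
\sum_{\mathcal M}\ \prod_{(a,b)\in\mathcal M}\big((-1)^{x_a}-(-1)^{x_b}\big)\,|\mathcal M\rangle ,
$$

where $\mathcal M$ ranges over sets of $j$ disjoint pairs $a<b$. We call $j$ the *level*. Every pair that occurs contains exactly one match. After relabelling a direction qubit, the walk operator of [8] is a one-query unitary $R$ that acts, for $j<N/2$, as

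$$
R|j,\uparrow\rangle=c_j|j,\uparrow\rangle+s_j|j+1,\downarrow\rangle,\qquad R|j+1,\downarrow\rangle=-s_j|j,\uparrow\rangle+c_j|j+1,\downarrow\rangle .
$$

At $j=\min(k,N-k)$ only the first formula applies, with $s_j=0$. Controlled versions of $R$ and $R^{-1}$ also cost one query.

A *level circuit* starts at level $0$. It uses controlled $R^{\pm1}$, together with level-dependent unitaries on its ancillas and direction qubit. By induction, its state after $T$ queries is $\sum_j|j\rangle\otimes\psi_j(k)$, with every coordinate of $\psi_j$ in $V_{j,T}$. The circuit *realizes* the functions $f_j$ if its component with all ancillas zero is $\sum_jf_j(k)|j,\uparrow\rangle$. We use two standard constructions.

**Superposition.** Several circuits can run in superposition at the cost of the longest one. In particular, convex combinations of realized functions are realized [10].

**Filtering.** If a complex Laurent polynomial of degree $d$ is bounded by $1$ on the unit circle, its value at a unitary $U$ is a block of a circuit with $2d$ controlled calls to $U^{\pm1}$ [11, Corollary 5 and Theorem 6]. On the $j$th plane, $(R+R^{-1})/2=c_j$. Hence, if $|P|\le1$ on the real interval $[j,N-j]$, the amplitude at level $j$ can be multiplied by $P(k)$ with $2\deg P$ queries. Different levels can be filtered simultaneously.

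### 3.2. The Hahn walk

The following identity is a form of Szegő's relation between orthogonal polynomials on an interval and on the circle [12, §11.5].

**Lemma 3.1.** *For $j\le\ell<N-j$,*

$$
\begin{pmatrix}c_j&-s_j\\ s_j&c_j\end{pmatrix}
\begin{pmatrix}\sqrt{p_{\ell,j}}\;\phi_{\ell,j}\\ \sqrt{q_{\ell,j}}\;\phi_{\ell,j+1}\end{pmatrix}
=\begin{pmatrix}\sqrt{q_{\ell+1,j}}\;\phi_{\ell+1,j}\\ \sqrt{p_{\ell+1,j}}\;\phi_{\ell+1,j+1}\end{pmatrix}. \tag{3.1}
$$

*Proof.* Suppress the index $j$. For $j<\ell<N-j$ put

$$
\chi_\ell=\sqrt{p_{\ell-1}p_\ell}\,\phi_{\ell-1}-\sqrt{q_\ell q_{\ell+1}}\,\phi_{\ell+1}.
$$

By (2.3) this vanishes at $k=j$, and by symmetry also at $k=N-j$. Thus $\chi_\ell=s_j^2\zeta$ with $\zeta\in V_{j,\ell-1}$. Comparing leading coefficients by (2.3) shows that $\zeta-\phi_{\ell-1}/\sqrt{p_{\ell-1}p_\ell}\in V_{j,\ell-2}$.

The function $s_j\zeta$ lies in $V_{j+1,\ell}$ and is orthogonal to $V_{j+1,\ell-1}=s_jV_{j,\ell-2}$. Its squared norm is $\langle\chi_\ell,\zeta\rangle=1$, and its leading coefficient in $c_j$ is positive. So it equals $\phi_{\ell,j+1}$, and $s_j\phi_{\ell,j+1}=\chi_\ell$.

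Call the two vectors in (3.1) $(a,b)$ and $(a',b')$. Substituting $\chi_\ell$, $\chi_{\ell+1}$ and (2.3) gives $c_ja-s_jb=a'$ and $c_ja'+s_jb'=a$. At the ends of the range, the missing $\chi$ has coefficient zero. These two equations imply $b'=s_ja+c_jb$ when $s_j\ne0$. When $s_j=0$, both $b$ and $b'$ vanish. ∎

**Lemma 3.2.** *Let $T\le N$, and let $h_j\in V_{j,T}$ satisfy $\|h_j\|^2\le(N-2j+1)/(T+1)^2$ for every $j$. Then a level circuit with $T$ queries realizes all the $h_j$ exactly.*

*Proof.* Put

$$
\gamma_{\ell,0}=\frac{N+\ell+1}{2\ell+1},\qquad \gamma_{\ell,j}=\frac{2(N-2j+1)}{2\ell+1}\quad(j\ge1).
$$

We claim that $\ell$ queries realize the functions $\sqrt{\gamma_{\ell,j}}\,\phi_{\ell,j}$. For $\ell=0$ this is the initial state, because $\phi_{0,0}=(N+1)^{-1/2}$.

For the next step, give each plane $j$ with $j\le\ell<N-j$ the input vector of (3.1), multiplied by $\sqrt{(N-2j)/(\ell+1)}$. Then apply $R$. The two components at a given level are constant multiples of the same function of $k$. They can therefore be split and merged by input-independent rotations, and we only need to balance their squared coefficients. For $j\ge1$, direct calculation gives

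$$
\begin{aligned}
(N-2j)\,p_{\ell,j}+(N-2j+2)\,q_{\ell,j-1}&=(\ell+1)\gamma_{\ell,j},\\
(N-2j)\,q_{\ell+1,j}+(N-2j+2)\,p_{\ell+1,j-1}&=(\ell+1)\gamma_{\ell+1,j}.
\end{aligned}
$$

When plane $j$ is unused but level $j$ is occupied, the corresponding first term is zero. Thus each level $j\ge1$ supplies exactly what it holds and receives exactly what is claimed.

Level $0$ supplies $(N-\ell)/(2\ell+1)\le\gamma_{\ell,0}$, and its surplus is flagged and set aside. It receives $Nq_{\ell+1,0}/(\ell+1)=\gamma_{\ell+1,0}$. This proves the claim.

Now prepare $\sum_{\ell\le T}\frac{\sqrt{2\ell+1}}{T+1}|\ell\rangle$ and run $\ell$ steps on branch $\ell$. After scaling down, branch $\ell$ has amplitude $\frac{\sqrt{N-2j+1}}{T+1}\phi_{\ell,j}$ at level $j$. By the hypothesis, $h_j$ is a linear combination of these amplitudes whose coefficient vector has norm at most one. A level-dependent ancilla unitary forms this combination. ∎

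Suppose that $\sigma_j\le T\le N$ and $\lambda\ge1$. Then $j\le2\lambda$, and the norm condition follows from

$$
\|h_j\|\le 1/(6\lambda). \tag{3.2}
$$

Indeed, $(N-2j+1)/(T+1)^2$ is at least $1/(8\lambda)$ if $j\le N/4$. Otherwise $N\le8\lambda$, and it is at least $1/(32\lambda^2)$.

## 4. The Required Number of Queries

We first record how $\tau_M$ decays.

**Lemma 4.1.**

*(a) For integers $T\ge\sigma$ and $u\ge0$, we have $\tau_M(T+u)\le e^{-u^2/N}\tau_M(T)$.*

*(b) If $\tau_M(T)\le\frac12$, then $T\ge\sigma-\sqrt N-2$.*

*(c) As $N\to\infty$ and $\varepsilon\to0$, we have $T_M(\varepsilon)/\sqrt N\to\infty$, uniformly in $M$.*

*Proof.* The case $N=2M$ is trivial. Otherwise put $\nu_\ell=p_{\ell,M}H_M(\ell)=q_{\ell+1,M}H_M(\ell+1)$. Then

$$
H_M(\ell)=\nu_{\ell-1}+\nu_\ell,\qquad q_{\ell,M}\,\nu_\ell=p_{\ell,M}\,\nu_{\ell-1}. \tag{4.1}
$$

By (2.2), $\nu_\ell\le e^{-2(y-\sigma)/N}\nu_{\ell-1}$ for $y\ge\sigma$, and $\nu_{\ell-1}\le e^{-2(\sigma-y)/N}\nu_\ell$ for $y\le\sigma$. Multiplying $u$ consecutive inequalities gives (a). It also gives $1-\tau_M(\sigma-1-u)\le e^{-u^2/N}$, and $u=\lceil\sqrt N\rceil$ yields (b).

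Along sequences with $M\to\infty$, (c) follows from (b). For fixed $M$, (1.1) gives $\sqrt N\,H_M(\lfloor z\sqrt N\rfloor)\to2z^{2M+1}e^{-z^2}/M!$. Hence $\tau_M(z\sqrt N)$ stays bounded away from zero for each fixed $z$. ∎

### 4.1. Methods to suppress the error

The amplitude that we aim for at level $M$ is the normalized projection of the point mass at $M$ onto $V_{M,T}$:

$$
Z_M=\frac1{1-\tau_M(T)}\sum_{\ell\le T}\phi_{\ell,M}(M)\,\phi_{\ell,M},\qquad Z_M(M)=1,\qquad \|Z_M\|_{\setminus M}^2=\frac{\tau_M(T)}{1-\tau_M(T)} . \tag{4.2}
$$

Lemma 3.2 only supplies small amplitudes, so we first need a circuit that comes close to $Z_M$. It will move the state to level $M$ and then filter it.

Deng et al. [8] transport a smooth wave packet approximately, at a speed of $s_j$ levels per query. We need an exact version. For $j<k\le N/2$, the speed $s_j$ is nonincreasing in $j$, and

$$
s_j\ge\sqrt{\frac{k-j}N},\qquad \sum_{j<k}\frac1{s_j}\le\int_0^k\frac{(N-2z)\,dz}{2\sqrt{(k-z)(N-k-z)}}=\sqrt{k(N-k)}\le\sigma_k . \tag{4.3}
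$$

**Lemma 4.2.** *Let $0\le j_0<j_1\le M\le N/2$. There is a circuit on the levels $j_0,\dots,j_1$ that maps $|j_0\rangle$ exactly to $|j_1\rangle$ when $k=M$. It uses at most*

$$
(1+\delta)\sum_{j=j_0}^{j_1-1}\frac1{s_j}+\frac{O_\delta(1)}{s_{j_1-1}}
$$

*queries, where the $s_j$ are evaluated at $k=M$.*

*Proof.* All amplitudes are known when $k=M$, so they can be split and merged freely within a level.

*One step.* Suppose that probabilities $W\cos^2\alpha$ and $W\sin^2\alpha$ are reserved at levels $j$ and $j+1$. One query can replace $\alpha$ by any $\alpha'$ with $\alpha\le\alpha'\le\min(\alpha+\theta_j,\pi/2)$. To see this, choose $\beta$ with $0\le\beta\le\alpha\le\alpha'\le\beta+\theta_j\le\pi/2$, and put

$$
\omega=\frac{\sin^2\alpha'-\sin^2\alpha}{\sin^2(\beta+\theta_j)-\sin^2\beta}\le1 .
$$

Apply $R$ to the vector $\sqrt{\omega W}(\cos\beta,\sin\beta)$ and leave the rest idle. This vector is available, because $\omega\sin^2\beta\le\sin^2\alpha$ and

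$$
\cos^2\alpha-\omega\cos^2\beta=\cos^2\alpha'-\omega\cos^2(\beta+\theta_j)\ge0 .
$$

*A moving packet.* For a large integer $r=r(\delta)$, take the density $g(z)\propto\min(z,r^2-z)^r$ on $[0,r^2]$, and translate it along the real line. Level $j$ holds its mass in $[j,j+1)$. Level $j_0$ also holds everything further left, and level $j_1$ everything further right.

Consider a shift by $v\le1/(1+\delta)$. In the frame of the packet, a boundary between levels moves from some point $b+v/2$ to $b-v/2$. Reserve for this boundary the interval $[b-\frac12,b+\frac12]$. These intervals do not overlap. Let $m_-,m_0,m_+$ be the masses of the three parts cut out by $b\pm v/2$. If $m_0=0$, no transfer is needed. Otherwise the required angle $\Delta=\alpha'-\alpha$ satisfies

$$
\sin\Delta=\frac{m_0}{\sqrt{(m_-+m_0)(m_++m_0)}+\sqrt{m_-m_+}} . \tag{4.4}
$$

We claim that $\sin\Delta\le(1+\delta)v$ when $r$ is large.

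First let $r^{2/3}\le b\le r^2-r^{2/3}$. On the reserved interval, $(\ln g)'$ varies by $O(r^{-1/3})$. So $g$ is within a factor $1+O(r^{-1/3})$ of a multiple of some exponential $e^{uz}$. For an exponential, (4.4) equals $\sinh(uv/4)/\sinh(u/4)\le v$, and the claim follows.

By symmetry it remains to treat $b<r^{2/3}$. Let $G_-(z)$ and $G_+(z)$ be the masses of the reserved interval to the left and right of $z$. Differentiating the angle gives

$$
\Delta=\int_{\max(0,\,b-v/2)}^{b+v/2}\frac{g(z)\,dz}{2\sqrt{G_-(z)G_+(z)}} .
$$

Both parts have length at least $a=\delta/4$. Put $Y=(r+1)a/z\ge ar^{1/3}/2$. Integrating $z^r$ gives $G_-\ge a\,g(z)(1-e^{-Y})/Y$. Keeping only the cubic term of the binomial expansion gives $G_+\ge a\,g(z)Y^2/27$. Hence $G_-G_+\ge g(z)^2$ for large $r$, and $\Delta\le v$. The claim is proved.

*Query count.* When the front of the packet is at $z$, shift it by $v(z)=s_j/(1+\delta)$, where $j=\min(\lfloor z\rfloor,j_1-1)$. Only planes $i\le j$ are involved, and they have $s_i\ge s_j$. So one query suffices. Since $v(z)$ is nonincreasing, the number of steps is at most $\int_{j_0+1}^{j_1+r^2+1}dz/v(z)$, which gives the stated bound. ∎

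Our filters use the Fejér polynomial $\Phi_d$ of degree $d-1$, defined by $\Phi_d(\sin^2\vartheta)=\sin^2(d\vartheta)/(d\sin\vartheta)^2$. It satisfies $\Phi_d(0)=1$ and $0\le\Phi_d(z)\le\min(1,1/(d^2z))$ on $[0,1]$. The first filter is a polynomial version of the small-error search of [5].

**Lemma 4.3.** *For $j\le N/2$ and an integer $r\ge1$, there is a real polynomial $G$ of degree $O(\sqrt{Nr})$ with $G(j)=1$, with $|G|\le1$ on $[j,N-j]$, and with $\sum_{k=j+1}^{N-j}G(k)^2\le3\cdot9^{-r}$.*

*Proof.* We may assume $j<N/2$. Put $n=k-j$ and $d=\lceil\sqrt{N/r}\,\rceil$. Start with $\Phi_d(n/(N-2j))^r$, which is at most $(r/n)^r$.

For each integer $1\le n_0\le\min(3r,N-2j)$, let $\vartheta\ge2\sqrt{n_0/N}$ be the value of $\theta_j$ at $n=n_0$, and let $m=\lceil\pi/(2\vartheta)\rceil$. Multiply by $(\cos m\theta_j-\cos m\vartheta)/(1-\cos m\vartheta)$. Since $\cos m\vartheta\le0$, this factor is bounded by $1$. It has degree $m$ in $k$ and vanishes at $n_0$.

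The total degree is $O(\sqrt{Nr})$, and $\sum_{n>3r}(r/n)^{2r}\le3\cdot9^{-r}$. ∎

**Lemma 4.4.** *Put $\bar M=\max(M,1)$ and $\kappa=1/(22\bar M)$. There is a real polynomial $F$ of degree $O(\sqrt{N/\bar M})$ with $F(M)=1$ and*

$$
F(k)^2\big(1+\kappa^2(k-M)^2\big)\le1\qquad\text{for all real }k\in[0,N].
$$

*Proof.* Let $d\ge2$ be the largest integer with $d^2-1\le3N/(2\bar M)$. Then $d^2-1\ge9N/(16\bar M)$. Put

$$
\Psi(k)=\Phi_d(k/N)=\prod_{i=1}^{d-1}(1-k/z_i),\qquad z_i=N\sin^2(\pi i/d).
$$

We have $\sum_i1/z_i=(d^2-1)/(3N)$, which lies between $3/(16\bar M)$ and $1/(2\bar M)$. Hence $M<z_1$ and $\Psi(M)\ge\frac12$.

On $[0,z_1)$ the derivative of $1/\Psi$ is at least $3/(16\bar M)$. For $k\ge z_1$ we have $1/\Psi(k)\ge d^2k/N\ge4$, so $1/\Psi(k)-1/\Psi(M)\ge d^2k/(2N)$. In both cases

$$
|1/\Psi(k)-1/\Psi(M)|\ge3|k-M|/(16\bar M).
$$

Thus $Y=\Psi/\Psi(M)\in[0,2]$ satisfies $|1-Y|\ge2\kappa|k-M|\,Y$. For $F=Y(2-Y)$ we obtain $1-F^2\ge1-F=(1-Y)^2\ge\kappa^2(k-M)^2F^2$. ∎

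### 4.2. Upper bounds on the error probability

#### 4.2.1. Testing a given count

**Theorem 4.5.** *For every $\delta$ there is a $C$ with the following property. For every integer $T\ge(1+\delta)\sigma+C\sqrt N$, some algorithm with at most $T+C\sqrt N$ queries accepts with certainty if $k=M$, and with probability at most $C\lambda^{10}\tau_M(T)$ if $k\ne M$.*

*Proof.* If $T\ge N-M$, use the exact algorithm of [7]. So let $T<N-M$. Write $\tau=\tau_M(T)$ and $n=k-M$. We choose $C$ last. Then $\lambda\ge C^2$ is large, and we may assume $\lambda^{10}\tau\le1/C$, since otherwise the claim is trivial. Note that $1/\kappa=O(\lambda)$ and

$$
\frac{T(T-M)}{N-2M}\le\frac{T^2}{N-M}\le2\lambda . \tag{4.5}
$$

*Step 1: a first approximation.* Move from level $0$ to level $M$ by Lemma 4.2, with slack $\delta/2$. Then apply the filter of Lemma 4.3 with $r=\lceil4\ln\lambda\rceil$. By (4.3), the cost is $(1+\delta/2)\sigma+O_\delta(\sqrt{N\ln\lambda})\le T$. This realizes a function $f\in V_{M,T}$ with $f(M)=1$ and $\|f\|_{\setminus M}\le2\lambda^{-4}$.

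*Step 2: Taylor coefficients.* Write

$$
f=\sqrt{w_M(k)/w_M(M)}\;P_0(n),\qquad Z_M=\sqrt{w_M(k)/w_M(M)}\;P_1(n).
$$

Both polynomials have degree at most $T-M$ and equal $1$ at $n=0$.

For real $k\in[M,N-M]$, the transport is still a product of unitary matrices, and $w_M(k)\ge w_M(M)$. Hence $|P_0|\le1$ on $[0,N-2M]$. Markov's inequality for polynomials and (4.5) give $|P_0'(0)|\le4\lambda$ and $|P_0''(0)|\le16\lambda^2$.

By (4.2), $P_1$ is orthogonal to all polynomials of lower degree for the weight $n\,w_M$, which is supported on $1,\dots,N-2M$. Its zeros $z_i$ are therefore real and at least $1$. Also, $P_1$ is a convex combination of the polynomials $Q_d$ of (2.1), with $j=M$ and $d\le T-M$. By (2.1) and (4.5),

$$
Q_d(-1)\le\sum_{i\ge0}\Big(\frac d{N-2M}\Big)^i\frac{(2T)^i}{i!}\le e^{4\lambda}.
$$

Thus $2^{\sum_i1/z_i}\le\prod_i(1+1/z_i)=P_1(-1)\le e^{4\lambda}$, so $\sum_i1/z_i\le6\lambda$.

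It follows that the quadratic Taylor polynomial $A(n)=1+\xi_1n+\xi_2n^2$ of $P_0/P_1$ at $0$ has $\xi_1=O(\lambda)$ and $\xi_2=O(\lambda^2)$.

*Step 3: the correction.* The polynomial $AP_1-P_0$ is divisible by $n^3$. Therefore

$$
h=\frac{A(n)Z_M-f}{\kappa^2n^2}
$$

belongs to $V_{M,T}$ and vanishes at $k=M$. By (4.2), $\|h\|=O(\lambda^4\sqrt\tau+\lambda^{-2})\le1/(6\lambda)$. By Lemma 3.2 and (3.2), $h$ is realized with $T$ queries.

*Step 4: combining the circuits.* Add a qubit in state $|0\rangle$, and let $X$ be its bit flip. By Lemma 4.4, both polynomials $F(k)(1\pm i\kappa n)$ are admissible filters. Selecting between them in the eigenbasis of $X$ implements either operator $F(k)(I\pm i\kappa nX)$ with $O(\sqrt N)$ queries.

Apply $F(k)(I+i\kappa nX)$ at level $0$. Run the circuit for $f$ on branch $0$ and the circuit for $h$ on branch $1$. Then apply $F(k)(I-i\kappa nX)$ at level $M$. Accept if the level is $M$ and all ancillas are zero. The accepting amplitude is

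$$
F^2\,(f+\kappa^2n^2h)=F^2A(n)\,Z_M .
$$

It equals $1$ at $k=M$. Elsewhere $F^2n^2\le\kappa^{-2}$, so its modulus is $O(\lambda^4)|Z_M(k)|$. The acceptance probability is then $O(\lambda^8\tau)$. ∎

#### 4.2.2. Finding an unknown count

**Theorem 4.6.** *For every $\delta$ there is a $C$ with the following property. For $t\le N/2$ and every integer $T\ge(1+\delta)\sigma_t+C\sqrt N$, there is a $t$-counter with at most $T+C\sqrt N$ queries, with $\eta=\delta$, and with $\varepsilon\le C\lambda^2\max_{M\le t}\tau_M(T)$.*

*Proof.* We may assume $T\le N$. We first show how to reach level $k$ with probability at least $1-\delta/2$ whenever $k\le t$. The outline of this part (estimate, walk, finish) follows [8].

*Finishing.* We adapt the sweep of de Graaf and de Wolf [13]. Suppose that the level is $j$ and that we know $k\le b\le N/2$. While $b>j$, run the one-level transport of Lemma 4.2 designed for the count $b$, and measure the level. If the level has not risen, then $k\ne b$, and we decrease $b$. Each round lowers $b-j$ by one. By (4.3), the sweep ends at level $k$ after $O(\sqrt{N(b-j)})$ queries. This alone handles bounded $t$, so let $t$ be large in terms of $\delta$.

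*Estimating.* With $O(r)$ queries, quantum counting estimates $k$ within $2\pi\sqrt{k(N-k)}/r+\pi^2N/r^2$, with probability at least $8/\pi^2$ [4]. Take $r=\lceil20\sqrt N\rceil$ and the median of $O_\delta(1)$ runs. With probability at least $1-\delta/4$, this yields an integer $b\le t$ with $k\le b\le k+\sqrt t$.

*Walking.* Put $B=\lceil t^{1/4}\rceil$. While $b-j\ge t^{7/8}$, run the transport from $j$ to $j+B$ designed for the count $b$, with slack $\delta/4$, and measure the level.

Within such a block, the speeds $s_i(b)$ agree up to a factor $1+o(1)$ as $t\to\infty$. So the block costs at most $(1+\delta/2)\sum_{i=j}^{j+B-1}1/s_i(b)=O(B/s_j(b))$ queries. Since $\sin^2(\theta_i/2)=(k-i)/(N-2i)\le\frac12$, the true and assumed angles differ by $O(t^{-3/8}s_j(b))$. Summing over the queries, the block misses level $j+B$ with amplitude $O(t^{-1/8})$.

The level never drops below the start of a block. Successful blocks therefore cover disjoint ranges, and together they cost at most $(1+\delta/2)\sigma_t$. The expected cost of the failed blocks is $O(t^{-1/4}\sigma_t)$. The final sweep costs $O(\sqrt{Nt^{7/8}})=o(\sigma_t)$. We stop after $(1+3\delta/4)\sigma_t$ queries, which loses probability at most $\delta/4$ by Markov's inequality.

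If $\lambda^2\max_{M\le t}\tau_M(T)\ge1/C$, we output the level reached and are done. Assume otherwise.

*Correcting.* Fix any value of $b$, correct or not, and defer the later measurements. The state is $\sum_j|j\rangle\otimes\psi_j(k)$. At level $j$, rotate the ancillas so that the known vector $\psi_j(j)$ points along the zero state. Then apply Lemma 4.3 with $r=\lceil4\ln\lambda\rceil$. This realizes functions $f_j\in V_{j,T}$ with $f_j(j)=\|\psi_j(j)\|$ and $\|f_j\|_{\setminus j}\le2\lambda^{-4}$.

Put $\omega=\delta/4$ and

$$
h_j=\frac{1-\omega}{\omega}\big(f_j(j)Z_j-f_j\big),\qquad j\le t .
$$

Since $h_j(j)=0$, (4.2) shows that these functions satisfy (3.2) when $C$ is large. We can therefore realize

$$
(1-\omega)f_j+\omega h_j=(1-\omega)f_j(j)\,Z_j .
$$

Output the level if the ancillas are zero, and an erasure otherwise. Averaged over $b$, a count $k\le t$ is output with probability at least $(1-\omega)^2(1-\delta/2)\ge1-\delta$. For every $b$ and every input, a wrong number has probability at most

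$$
\sum_{j\le t,\ j\ne k}Z_j(k)^2\le2(t+1)\max_{M\le t}\tau_M(T).
$$

Since $t\le2\lambda$, this proves the theorem. ∎

When the count $k$ is output, the register holds $k$ pairs with one match in each. Another $k$ queries list all the matches and so serve all users at once. For $t=o(N)$ this extra cost is negligible.

### 4.3. Lower bound on the error probability

A general algorithm may also use the levels $j<M$. The next lemma shows that this does not help. Put $\tau_{j,M}(T)=\sum_{\ell>T}\phi_{\ell,j}(M)^2$, so that $\tau_{M,M}=\tau_M$.

**Lemma 4.7.** *For every $\delta$ there are $c,C>0$ such that, for all $j\le M\le N/2$ and $T\ge0$,*

$$
\tau_{j,M}(T)\ge c\,\tau_M\big((1+\delta)T+C\sqrt N\big).
$$

*Proof.* All functions are evaluated at $k=M$. Put $\rho_j=\sqrt{(M-j)(N-M-j)}$, so that $\sigma_j^2=\sigma^2-\rho_j^2$.

We first show that $|\phi_{\ell,j+1}|\le|\phi_{\ell,j}|$ for $j<M$ and $\ell\ge\sigma+\rho_j$. We use downward induction on $\ell$. For $\ell\ge N-j$ the left side is zero.

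For smaller $\ell$, define $\beta_\ell$ by $\tan\beta_\ell=\sqrt{p_{\ell,j}/q_{\ell,j}}$. By (2.2), $\beta_{\ell+1}\le\beta_\ell$ and $\cos2\beta_\ell\ge2\rho_j/(N-2j)=\sin\theta_j$. By induction, the output vector of (3.1) lies within angle $\beta_{\ell+1}$ of the first coordinate axis. The input vector therefore lies within angle $\beta_\ell+\theta_j\le\pi/2-\beta_\ell$ of that axis. This is the required inequality.

Since $\rho_j$ decreases in $j$, it follows that $\tau_{j,M}(T')\ge\tau_M(T')$ for $T'\ge\sigma+\rho_j$. This proves the lemma whenever $(1+\delta)T+C\sqrt N\ge\sigma+\rho_j$. Increasing $C$ covers any bounded range of $M$ in this way.

It remains to bound $\tau_{j,M}((\sigma+\rho_j)/(1+\delta))$ away from zero for large $M$. Suppose that it tends to zero along a sequence with $M\to\infty$. Pass to a subsequence with $\rho_j/\sigma\to u\in[0,1]$, and note that $N=o(\sigma^2)$.

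Under the weights $\phi_{\ell,j}(M)^2$, the $r$th moment of $\ell(\ell+1)/\sigma^2$ is $(\mathcal J^r)_{M,M}/\sigma^{2r}$. At bounded distance from $M$, the diagonal entries of $\mathcal J/\sigma^2$ tend to $1+u^2$ and the off-diagonal entries tend to $-u$, by (2.4). If an end of the index range stays at bounded distance, then $u=0$, so missing entries have no effect.

The moments thus converge to those of $1+u^2+2u\cos\vartheta$, with $\vartheta$ uniform. This law has compact support, so the distributions converge weakly. The limit gives positive mass to every neighbourhood of $(1+u)^2$, which is a contradiction. ∎

**Theorem 4.8.** *For every $\delta$ there are $c,C>0$ with the following property. Suppose that a quantum algorithm with $T$ queries accepts every input with $k=M$ with probability at least $a$. Then it accepts some input with $k\ne M$ with probability at least*

$$
c\,a\,\tau_M\big((1+\delta)T+\delta\sigma+C\sqrt N\big).
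$$

*Proof.* Let $P(k)$ be the acceptance probability averaged over the inputs with $k$ matches. We claim that

$$
P(k)=\sum_j\sum_i|f_{j,i}(k)|^2,\qquad f_{j,i}\in V_{j,T}. \tag{4.6}
$$

This is Blekherman's decomposition (see [14]). We recall the argument, since we need it for all $T$.

The products of $j$ differences $x_u-x_v$ over disjoint pairs span the irreducible $S_N$-module of shape $(N-j,j)$, of dimension $\binom Nj-\binom N{j-1}$. The average square of one such product over inputs of weight $k$ is proportional to $w_j(k)$. By Schur's lemma, these modules have bases $Y_{j,i}$ that are mutually orthogonal on every weight, with average square $w_j(k)$.

The functions $Y_{j,i}(x)\,k^d$ with $d\le\min(T-j,N-2j)$ are therefore linearly independent. There are $\sum_{\ell\le T}\binom N\ell$ of them, so they span the polynomials of degree at most $T$ on the cube. Every amplitude of the algorithm is such a polynomial [15], and (4.6) follows.

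Next we localize near $M$. Take $F$ from Lemma 4.4, put $r=\lceil\delta'\bar M\rceil$ for a small $\delta'=\delta'(\delta)$, and let $\Xi=F^2\,\Phi_r(1-F^2)$. Then $\Xi(M)=1$ and $\deg\Xi=O(\delta'\sigma+\sqrt N)$. For $k\ne M$,

$$
0\le\Xi(k)\le\frac{F^2}{r^2(1-F^2)}\le\frac1{r^2\kappa^2(k-M)^2},
$$

so $\sum_k\Xi(k)^2=O_\delta(1)$.

Put $T'=T+\deg\Xi$. For $j\le M$ and $g\in V_{j,T'}$, the Cauchy–Schwarz inequality gives $|g(M)|^2\le(1-\tau_{j,M}(T'))\|g\|^2$. Hence $\|g\|_{\setminus M}^2\ge\tau_{j,M}(T')|g(M)|^2$. Apply this to each $g=\Xi f_{j,i}$. The terms with $j>M$ vanish at $M$, so

$$
O_\delta(1)\max_{k\ne M}P(k)\ \ge\ \sum_{k\ne M}\Xi(k)^2P(k)\ \ge\ a\min_{j\le M}\tau_{j,M}(T').
$$

Lemma 4.7 completes the proof. ∎

### 4.4. Comparison of the bounds

**Theorem 4.9.** *Let $N\to\infty$ and $\varepsilon\to0$, at arbitrary rates. The following statements hold uniformly in $M,t\le N/2$.*

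*(a) The optimal $M$-test uses $(1+o(1))\,T_M(\varepsilon)$ queries. This is attained by a test that never errs when $k=M$.*

*(b) For each fixed $\eta\in(0,1)$, the optimal $t$-counter uses $(1+o(1))\max_{M\le t}T_M(\varepsilon)$ queries.*

*Proof.* Fix $\delta$ and put $T^*=T_M(\varepsilon)$. By Lemma 4.1, $\sqrt N=o(T^*)$ and $\sigma\le(1+o(1))T^*$.

For the upper bound take $T=\lceil(1+3\delta)T^*\rceil$. Lemma 4.1(a), applied from $\lceil(1+\delta)T^*\rceil$, gives $\tau_M(T)\le\varepsilon\exp(-\delta^2T^{*2}/N)$. This absorbs the factor $C\lambda^{10}$ in Theorem 4.5.

Conversely, suppose that $T$ queries suffice. Theorem 4.8 gives $\tau_M(T')=O_\delta(\varepsilon)$ for $T'=\lceil(1+\delta)T+\delta\sigma+C\sqrt N\rceil$. By Lemma 4.1(b) and (a), adding $O_\delta(\sqrt N)$ to $T'$ brings the tail below $\varepsilon$. Hence $T^*\le(1+\delta)T+(\delta+o(1))T^*$. Letting $\delta\to0$ proves (a).

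For (b), use Theorem 4.6 in the same way. For its lower bound, apply Theorem 4.8 with $a=1-\eta$ to the event that the counter outputs $M$. ∎

**Corollary 4.10.**

*(a) If $\varepsilon\to0$ and $M+\ln(1/\varepsilon)=o(N)$, the optimal $M$-test uses $(1+o(1))\sqrt{N\lambda}$ queries, where $\lambda>M$ solves*

$$
\lambda-M-M\ln(\lambda/M)=\ln(1/\varepsilon). \tag{4.7}
$$

*For $M=0$ the left side is read as $\lambda$.*

*(b) Let $M/N\to\mu$ and $T/N\to\alpha$, with $\sqrt{\mu(1-\mu)}<\alpha<1-\mu$. Then the least error of an $M$-test with $T$ queries is $e^{-N(E+o(1))}$, where*

$$
E=\int_{\sqrt{\mu(1-\mu)}}^{\alpha}\ln\frac{(z-\mu)(1-\mu+z)}{(z+\mu)(1-\mu-z)}\,dz .
$$

*Proof.* By (4.1), $\ln(\max_\ell\nu_\ell/\nu_T)$ is the sum of $\ln(q_{\ell,M}/p_{\ell,M})$ over $\sigma-\frac12<\ell\le T$.

In case (b) this is a Riemann sum equal to $N(E+o(1))$. Both $\max_\ell\nu_\ell$ and $\tau_M(T)/\nu_T$ lie within a factor $O(N)$ of $1$, so $\tau_M(T)=e^{-N(E+o(1))}$.

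In case (a), let $\sigma\le T=o(N)$ with $\lambda=T^2/N\to\infty$. By (2.2), the summand is $(2+o(1))(y-\sigma^2/y)/N$. The sum is therefore $\lambda-M-M\ln(\lambda/M)+o(\lambda)$. The same estimate, with the decay bounds in the proof of Lemma 4.1, gives $\max_\ell\nu_\ell=\Theta(N^{-1/2})$ and $\Omega(N/T)\le\tau_M(T)/\nu_T\le O(\sqrt N)$. These factors change $\ln\tau_M(T)$ by only $O(\ln\lambda)$.

Multiplying $\lambda\ge M$ by $1+\delta$ raises the left side of (4.7) by $\Omega(\delta^2\lambda)$, and $E$ is continuous and strictly increasing in $\alpha$. Both statements now follow from Theorem 4.9 and Lemma 4.1(b). ∎

For the existence test of [2], the optimal error is thus $\exp(-(1+o(1))T^2/N)$ when $\sqrt N\ll T\ll N$. Doubling the number of queries, which is the price of one more phase estimation qubit, multiplies the exponent by four.

For $M>0$, the algorithm of [6] first spends about $\frac\pi2\sqrt{NM}$ queries on finding matches, and then runs a separate small-error search. Even with both leading constants reduced to $1$, such a sequence would cost $\sqrt{NM}+\sqrt{N\ln(1/\varepsilon)}$. The optimum is smaller. For example, when $\ln(1/\varepsilon)=M$, equation (4.7) gives about $1.77\sqrt{NM}$ instead of $2\sqrt{NM}$. At the other extreme, $\tau_M(T)$ first vanishes at $T=N-M$, in agreement with [7].

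## 5. Conclusions

We have determined the leading term of the number of queries needed to test the number of matches with vanishing error. The result holds for every count, and the lower bound applies to all quantum algorithms. The same error exponent is attained for an unknown count if the detector may report an erasure with arbitrarily small fixed probability. When matches are sparse, this detector also lists them, and so decides all users' bits in one run.

The results concern queries to a noiseless oracle, and we have not optimized gate counts or lower-order terms. The exact exponent for finding an unknown count without erasures remains open.
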